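\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bpd}{\bar\partial}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
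\newcommand{\bF}{\mathbb{F}}
\newcommand{\Fa}{\mathbb{F}^{\mathrm{a}}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sff}{\mathsf{f}}

\title[EINSTEIN LIFTS OF CR MANIFOLDS]
{Finite-Dimensionality and Existence of Einstein Lifts of
Three-Dimensional CR Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32V05, 53B30; Secondary 12H05, 83C15, 83C22}
\keywords{CR geometry, Einstein metric, shearfree null congruence,
null Maxwell field, overdetermined system, differential algebra}

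\begin{document}

\begin{abstract}
We prove that the Einstein lifts of a smooth strictly pseudoconvex
three-dimensional CR manifold depend on finitely many parameters,
with a bound independent of the manifold. Thus the CR structure of a
twisting algebraically special Einstein spacetime determines the
metric up to finitely many constants. The same holds in the presence
of a null aligned Maxwell field. On dense open sets, the existence of
a lift is decided by one semialgebraic condition on a finite jet of
the CR structure, and all lifts are obtained by solving ordinary
differential equations. A generic polynomial hypersurface of degree at
least $27$ in $\bC^2$ has no Einstein lift near any point, and neither
does the tube $\Im w=\Gamma(\Re z)$, although both have
quasi--Einstein lifts. The proof of finite-dimensionality rests on a
definite Hermitian form in the second variation of the reduced field
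equations.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:introduction}

The rays of a twisting shearfree congruence of null geodesics in a
spacetime are locally parametrised by a strictly pseudoconvex
three-dimensional CR manifold \cite{RT}. By the Goldberg--Sachs
theorem \cite{GS}, the Einstein spacetimes with such a congruence are
the twisting algebraically special ones, among them the Kerr and
Taub--NUT metrics \cite{SKMHH}. The lifting problem starts from the CR
manifold and asks whether it arises from an Einstein spacetime, and
from how many.

We first fix the terminology. A CR structure on a three-manifold $M$
is represented by a real one-form $\lambda$ and a complex one-form
$\mu$ with $\lambda\wedge\mu\wedge\bar\mu\ne0$. It is strictly
pseudoconvex if $\lambda\wedge\dd\lambda\ne0$. A \emph{lift} of $M$ is
a Lorentzian metric
\begin{equation}\label{eq:metric}
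 g=2\cP^2\left[\mu\bar\mu+
   \lambda\left(\dd r+\cW\mu+\overline{\cW}\bar\mu+\cH\lambda\right)\right]
\end{equation}
on an open subset of $M\times\bR$. Here products of one-forms are
symmetrised, $\cP>0$ and $\cH$ are real, and $\cW$ is complex. All
lifts are smooth and local, and lifts that differ by a change of the
fibre coordinate $r$ are identified. A lift is \emph{quasi--Einstein}
if
\begin{equation}\label{eq:quasi-einstein}
 \Ric(g)=\Lambda g+\Phi\,\lambda\otimes\lambda,\qquad\Lambda\in\bR,
\end{equation}
and \emph{Einstein} if also $\Phi=0$. An \emph{Einstein--Maxwell lift}
is a quasi--Einstein lift together with a closed two-form
$f\lambda\wedge\mu$ such that
\begin{equation}\label{eq:maxwell}
 \Phi=8\cP^{-2}|f|^2 .
\end{equation}
Up to a choice of units, these are the Einstein--Maxwell equations for
the null aligned field $\Re(f\lambda\wedge\mu)$. Einstein lifts form
the case $f=0$.

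The reduction of the field equations to $M$ is due to Lewandowski,
Nurowski, Tafel and Hill \cite{LN,LNT,HLN}; see also \cite{ZF,TC}.
When $\Phi$ is unrestricted, lifts are abundant. Hill, Lewandowski and
Nurowski found quasi--Einstein lifts of every real-analytic strictly
pseudoconvex structure \cite[Theorem~2.5]{HLN}. Smooth Sasakian
structures were treated in \cite{GSS,GGS}, and Ganji \cite{Ganji} has
recently proved that every smooth locally embeddable structure has a
quasi--Einstein lift for each $\Lambda$. In these general existence
theorems, $\Phi$ is whatever remains after the other equations have
been solved.

Imposing $\Phi=0$ makes the problem overdetermined. The question of
which CR structures then lift is raised in the surveys
\cite{NT,Trautman}. Einstein lifts are known for special structures,
mostly with symmetries \cite{LN,GSS,ZF}. A count of free functions,
going back to Sommers \cite{Sommers}, suggests that most structures
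have none. That count says nothing about the lifts of a given
structure. The unknowns of the reduced system carry the freedom of
three holomorphic functions of two variables, and $\Phi=0$ is only one
further real equation. Our main result is that this single equation
removes all of the functional freedom, for every strictly pseudoconvex
CR structure.

To state it, we use \emph{CR charts}, in which the structure is given
by a vector field $\partial_z-L\,\partial_u$ with one complex
coefficient $L$. Such a chart exists near every point over which there
is a quasi--Einstein lift. In a CR chart,
Proposition~\ref{prop:system} describes the Einstein--Maxwell lifts by
the solutions
\[
 y=(p,t,m,f,\Lambda)
\]
of an explicit system, where $p>0$ and $t,m,f$ are complex functions on
$M$. By the jet of a lift we mean the jet of $y$.

\begin{theorem}\label{thm:main}
There is an integer $d$ with the following property. Let $M$ be a
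smooth strictly pseudoconvex three-dimensional CR manifold, let
$x_0\in M$, and let $k\ge0$. The $k$-jets at $x_0$ of all
Einstein--Maxwell lifts of $M$ near $x_0$, for all values of
$\Lambda$, lie in a countable union of real algebraic sets of
dimension at most $d$. In particular, this holds for the Einstein
lifts.
\end{theorem}

The integer $d$ does not depend on $M$, $x_0$ or $k$. No assumption is
made on the Petrov type, and no analyticity, symmetry or
nondegeneracy is required. The conclusion fails for Levi-flat
structures, for quasi--Einstein lifts, and for the opposite sign in
\eqref{eq:maxwell}; see Remark~\ref{rem:sharp}.

The second theorem gives the form of the answer to the existence
problem and parametrises the lifts. We write $J^k$ for the space of
$k$-jets at a point of a complex function of three real variables.

\begin{theorem}\label{thm:criterion}
There are an integer $k$ and a semialgebraic set
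$\Sigma\subset J^k\times\bR$, defined over $\bQ$, such that the
following hold for every smooth strictly pseudoconvex CR chart
$(U,L)$.
\begin{enumerate}
\item There is an Einstein lift with constant $\Lambda$ over some
nonempty open subset of $U$ if and only if $(j^kL(x),\Lambda)\in\Sigma$
for all $x$ in some nonempty open subset of $U$.
\item There are finitely many manifolds $W_i$, of dimension at most
$d+3$ and possibly empty, each with a submersion to $U$, a foliation
by local sections, and a smooth map $y_i\colon W_i\to\bR^8$. The
restriction of $y_i$ to a local leaf is an Einstein lift. Every
Einstein lift arises in this way near each point of a dense open
subset of its domain.
\end{enumerate}
The same statements hold for Einstein--Maxwell lifts, with a different
set $\Sigma$.
\end{theorem}

The integers $d$ and $k$ and the set $\Sigma$ come from a Noetherian
argument, and we do not compute them. The last theorem gives explicit
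necessary conditions. It shows that the radiation term in
\cite{HLN,Ganji} can in general neither be removed nor be made
electromagnetic. Its first part is the precise form of the function
count mentioned above.

\begin{theorem}\label{thm:nonexistence}
Consider the real hypersurfaces $\Im w=v(\Re z,\Im z,\Re w)$ in
$\bC^2$ at their strictly pseudoconvex points.
\begin{enumerate}
\item There is an algebraic set of codimension at least $22$ in the
space of $32$-jets, defined over $\bQ$, that contains $j^{32}v(x)$
whenever an Einstein--Maxwell lift exists near $x$. For each $k\ge32$,
all polynomials $v$ of degree at most $k$ outside a proper algebraic
subset therefore have no such lift near any point. For Einstein lifts,
$32$ and $22$ may be replaced by $27$ and $97$.
\item If a real-analytic tube $\Im w=v(\Re z)$ has an
Einstein--Maxwell lift near a point, then $v$ satisfies a nontrivial
algebraic ordinary differential equation near that point. In
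particular, the strictly pseudoconvex tube
\[
 \Im w=\Gamma(\Re z),\qquad\Re z>0,
\]
has no Einstein or Einstein--Maxwell lift near any point, for any
$\Lambda$.
\end{enumerate}
\end{theorem}

The key observation concerns the second variation of the field
equations. An infinite-dimensional family of lifts would contain
variations of arbitrarily high order that are holomorphic to leading
order, together with their conjugates. The interaction of such a
variation with its conjugate must be absorbed by the linearised
equations. We find that the obstruction to this is, at leading order,
the Hermitian form
\[
 |\gamma|^2+\tfrac{15}{4}|a|^2+|\varphi|^2,
\]
where $\gamma,a,\varphi$ are the amplitudes of $p,\bar t,f$. It is
definite, and it is the same for every CR structure and every lift.
The term $|\gamma|^2$ comes from the square of the news function in
the Bondi mass loss formula.

The results are analogous to two known features of CR maps into
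spheres: finite jet determination \cite{EL,MZ} and generic
nonexistence \cite{Faran,Forstneric,KX}. The jet count in
Theorem~\ref{thm:nonexistence}(1) follows the idea of the latter
papers. Our other tools are K\"ahler differentials of differential
fields \cite{Johnson}, the Ritt--Raudenbush basis theorem
\cite{Kolchin} and Gabber's involutivity theorem \cite{Gabber}.

Section~\ref{sec:geometry} recalls the curvature reduction and writes
it in a fixed coframe. Section~\ref{sec:algebra} computes the
Hermitian form and proves an algebraic finiteness theorem.
Section~\ref{sec:proof} deduces
Theorems~\ref{thm:main}--\ref{thm:nonexistence}.

\section{CR geometry and curvature reduction}\label{sec:geometry}

\subsection{CR structures}

We follow the notation of \cite{HLN,Ganji}. The frame dual to
$(\mu,\bar\mu,\lambda)$ is $(\partial,\bpd,\partial_0)$, and a CR
function is a solution of $\bpd\zeta=0$. If $\mu$ is the differential
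of a CR function, there is a unique choice of $\lambda$ for which
\[
 \dd\lambda=\I\mu\wedge\bar\mu+(c\mu+\bar c\bar\mu)\wedge\lambda
\]
with a complex function $c$. Such a coframe is called
\emph{normalised}. Its dual frame satisfies
\begin{equation}\label{eq:commutators}
 [\partial,\bpd]=-\I\partial_0,\qquad
 \partial_0\partial=(\partial+c)\partial_0,\qquad
 \partial_0\bpd=(\bpd+\bar c)\partial_0 .
\end{equation}
We put $\Delta=\partial\bpd+\bpd\partial$.

\begin{definition}
A \emph{CR chart} is a coordinate system $x=(x_1,x_2,x_3)$ in which
$z=x_1+\I x_2$ is a CR function and $\mu=\dd z$ belongs to a
normalised coframe.
\end{definition}

Write $u=x_3$ and $D_j=\partial/\partial x_j$. In a CR chart,
\begin{equation}\label{eq:chart}
 \partial=\partial_z-L\partial_u,\qquad
 \partial_0=\sigma\partial_u,\qquad
 \sigma=\I(\bpd L-\partial\bar L),\qquad
 c=-\sigma^{-1}\partial\sigma-L_u,
\end{equation}
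for a complex function $L$. Strict pseudoconvexity is the condition
$\sigma\ne0$.

\subsection{Curvature reduction}

The following statement collects \cite[Theorem~2.1 and Section~3]{HLN}.
The formula for $\Phi=\cP^2\Ric_{33}$ is taken from
\cite[eq.~(15)]{ZF}; the remaining equations are also listed in
\cite[Theorem~1]{ZF} and \cite[Section~2]{Ganji}.

\begin{theorem}[\cite{HLN,ZF}]\label{thm:published}
Near each point, a quasi--Einstein lift has a normalised coframe
$(\dd\zeta,\lambda)$ and a fibre coordinate $r\in(-\pi,\pi)$ in which
\begin{equation}\label{eq:PWH}
\begin{aligned}
 \cP&=\frac{p}{\cos(r/2)},\qquad
 \cW=\I(c+2\partial\log p)(1+\e^{-\I r}),\\
 \cH&=2\Re\big(mp^{-4}\e^{2\I r}+Q\e^{\I r}\big)
      +3(m+\bar m)p^{-4}+2\Lambda p^2-\Delta\log p-2\bpd c,\\
 Q&=(3m+\bar m)p^{-4}+\tfrac23\Lambda p^2-\tfrac12\Delta\log p
      -\tfrac{\I}{2}\partial_0\log p-\bpd c .
\end{aligned}
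\end{equation}
The functions $p>0$ and $m$ on $M$ satisfy
\begin{gather}
 \Big[\Delta+\bar c\partial+c\bpd+\tfrac12|c|^2
   +\tfrac34(\partial\bar c+\bpd c)\Big]p
   =\frac{m+\bar m}{p^3}+\frac23\Lambda p^3,\label{eq:p0}\\
 \partial m+3cm=0.\label{eq:m0}
\end{gather}
Conversely, every solution of \eqref{eq:p0}--\eqref{eq:m0} defines a
quasi--Einstein lift. With $\bar I=p^{-1}(\bpd+\bar c)^2p$, its
radiation coefficient is given by
\begin{equation}\label{eq:Phi}
 \tfrac18\cP^2\Phi
 =(\partial+2c)\Big[p^2\big(\partial\bar I
    -2\Lambda p^2(2\bpd\log p+\bar c)\big)\Big]
   +2\I p\,\partial_0(mp^{-3}).
\end{equation}
\end{theorem}

The CR function $\zeta$ in this theorem depends on the lift. To
compare different lifts, we transfer the equations to one coframe.

\subsection{The equations in a fixed coframe}

Fix a CR chart, with normalised coframe $(\mu,\lambda)$. For functions
$p>0$ and $t,m,f$ and a constant $\Lambda$, put
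$\nabla=\bpd+\bar c-\frac32\bar t$ and
\begin{equation}\label{eq:G}
\begin{aligned}
 G={}&(\partial+2t)\big(p^{-1}\nabla^2p\big)-\tfrac12\bpd^2t
   -(\bpd+\tfrac12\bar c)(\bpd+\bar c)t\\
  &-2\Lambda p^2(2\bpd\log p+\bar c-\bar t).
\end{aligned}
\end{equation}
Define
\begin{equation}\label{eq:system}
\begin{aligned}
 E_p={}&p^{-1}(\Delta+\bar c\partial+c\bpd)p+\tfrac12|c|^2
   +\tfrac34(\partial\bar c+\bpd c)\\
  &-\tfrac32(\partial\bar t+\bpd t+t\bar t)
   -(m+\bar m)p^{-4}-\tfrac23\Lambda p^2,\\
 E_t={}&\partial t+(c-t)t,\\
 E_m={}&p^{-4}\big(\partial m+3(c-t)m\big),\\
 E_f={}&p^{-1}(\bpd f+\bar cf),\\
 E_0={}&p^{-2}(\partial+2c-t)(p^2G)-p^{-2}f\bar f\\
  &+p^{-1}\big[2\I\partial_0+2\bar t\partial-2t\bpd
    +3(\partial\bar t+c\bar t-\bpd t-\bar ct)\big](mp^{-3}).
\end{aligned}
\end{equation}
In the last line, the function in round brackets after the factor $3$
acts by multiplication.

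\begin{proposition}\label{prop:system}
Every smooth solution of
\begin{equation}\label{eq:E}
 E_p=E_t=E_m=E_f=E_0=0
\end{equation}
determines an Einstein--Maxwell lift near each point of its domain.
Every Einstein--Maxwell lift arises locally in this way. The Einstein
lifts correspond to $f=0$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a CR function with $b=\partial\zeta\ne0$, and define
$t$ by
\[
 \dd\zeta=b\,\omega,\qquad\omega=\mu+\I\bar t\lambda .
\]
For any function $t$ one has
$\omega\wedge\dd\omega=\I\bar E_t\,\mu\wedge\bar\mu\wedge\lambda$.
Hence $E_t=0$. Conversely, if $E_t=0$, the complex Frobenius theorem
gives a local CR function $\zeta$ with $\dd\zeta=b\omega$, unique up to
holomorphic reparametrisation. Such a reparametrisation, with the
scalings of $p$ and $m$ below, leaves the metric \eqref{eq:PWH}
unchanged \cite[eqs.~(21)--(24)]{ZF}.

Primes will refer to the normalised coframe $\mu'=\dd\zeta$,
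$\lambda'=|b|^2\lambda$. Its dual frame is
\[
 \partial'=b^{-1}\partial,\qquad
 \partial_0'=|b|^{-2}(\partial_0-\I\bar t\partial+\I t\bpd).
\]
Applying \eqref{eq:commutators} to $\zeta$ gives
\begin{equation}\label{eq:b}
 \bpd\log b=-\bar t,\qquad
 \I\partial_0\log b=-(\partial+c)\bar t-\bar t\,\partial\log b .
\end{equation}
Evaluating $\dd\lambda'$ on $(\partial',\partial_0')$, we obtain
\begin{equation}\label{eq:cprime}
 c'=b^{-1}(\partial\log b+c-2t),\qquad
 \partial'+jc'=b^{-1-j}\circ(\partial+jc-2jt)\circ b^{j}.
\end{equation}
Let $p',m'$ be the data of Theorem~\ref{thm:published} in the primed
coframe, and put $p=|b|p'$ and $m=|b|^6m'$. We transform the equations
one at a time.

By \eqref{eq:b} and \eqref{eq:cprime},
$(\partial'+3c')m'=b^{-4}\bar b^{-3}p^4E_m$. The form
$f\lambda\wedge\mu$ is closed if and only if $f$ is independent of $r$
and $E_f=0$.

The operator in \eqref{eq:p0} equals
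\[
 (\partial+\tfrac12c)(\bpd+\tfrac12\bar c)
 +(\bpd+\tfrac12\bar c)(\partial+\tfrac12c)
 +\tfrac14(\partial\bar c+\bpd c).
\]
The same two formulae give
\begin{align*}
 (\partial'+\tfrac12c')(\bpd'+\tfrac12\bar c')p'
 &=|b|^{-3}(\partial+\tfrac12c+\tfrac12t)
           (\bpd+\tfrac12\bar c-\tfrac12\bar t)p,\\
 \bpd'c'&=|b|^{-2}\big[\bpd c-2(\partial\bar t+\bpd t+t\bar t)\big].
\end{align*}
Adding conjugates shows that the primed equation \eqref{eq:p0} is
$E_p=0$.

For \eqref{eq:Phi}, let $\beta=\bpd\log\bar b$ and
$\vartheta=\frac12\bpd\beta-\frac14\beta^2$. Then
\[
 \bar I'=\bar b^{-2}p^{-1}(\nabla-\tfrac12\beta)(\nabla+\tfrac12\beta)p
        =\bar b^{-2}\big(p^{-1}\nabla^2p+\vartheta\big).
\]
With $\tilde t=(\bpd+\bar c)t$, the conjugate of \eqref{eq:b} and
\eqref{eq:commutators} give
\begin{align*}
 \partial\beta&=-\bpd t-\tilde t-t\beta,\\
 \partial\bpd\beta&=-\bpd^2t-(2\bpd+\bar c)\tilde t
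     -\beta(\bpd t+\tilde t)-2t\bpd\beta .
\end{align*}
Hence
$(\partial+2t)\vartheta=-\frac12\bpd^2t-(\bpd+\frac12\bar c)\tilde t$.
We also have
\begin{equation}\label{eq:acceleration}
 2\bpd'\log p'+\bar c'=\bar b^{-1}(2\bpd\log p+\bar c-\bar t).
\end{equation}
The square bracket in the primed equation \eqref{eq:Phi} is therefore
$b^{-2}\bar b^{-3}p^2G$, and $\partial'+2c'$ maps it to
$|b|^{-6}(\partial+2c-t)(p^2G)$. Finally,
$m'p'^{-3}=|b|^{-3}mp^{-3}$ and
\[
 \partial_0'\log|b|^2
 =\I|b|^{-2}(\partial\bar t+c\bar t-\bpd t-\bar ct).
\]
Since $\cP'^2\Phi'=|b|^{-6}\cP^2\Phi$, we conclude that
$\frac18\cP^2\Phi=p^2E_0+|f|^2$. Thus \eqref{eq:maxwell} is the
equation $E_0=0$.
\end{proof}

\begin{remark}
In \cite[Theorem~3.8]{HLN} the reduction is carried out in an
arbitrary normalised coframe. It then contains a solution $t$ of
$E_t=0$, and
\[
 \cW=\I(c+2\partial\log p-t)\e^{-\I r}+\I(c+2\partial\log p-2t).
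\]
In the primed coframe determined by this $t$, one has
$\cW'=b^{-1}(\cW+\I t)$. By \eqref{eq:acceleration}, this is the
expression in \eqref{eq:PWH}. So the form without $t$ quoted in
Theorem~\ref{thm:published} is no restriction.
\end{remark}

\section{Algebraic finiteness for the reduced system}\label{sec:algebra}

The system \eqref{eq:E} makes sense in any differential field. Let $F$
be a field with three commuting derivations $D_1,D_2,D_3$. Assume that
$F$ is \emph{formally real}, that is, a sum of squares in $F$ vanishes
only if every term does. Put $\bF=F(\I)$. Its algebraic closure is
$\Fa=R(\I)$, where $R$ is a real closure of $F$, so $\Fa$ carries a
conjugation \cite[Chapter~1]{BCR}.

Suppose that $L,t,m,f\in\bF$ and $p,\Lambda\in F$ satisfy
\eqref{eq:E}, with $p\sigma\ne0$ and $D_j\Lambda=0$. Let $K\subset F$
be the field generated over $\bQ$ by $\Lambda$ and all derivatives of
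$\Re L$ and $\Im L$. Assume that $F$ is generated over $K$ by all
derivatives of the real and imaginary parts of $p,t,m,f$.

\begin{theorem}\label{thm:algebraic}
The field $F$ has finite transcendence degree over $K$.
\end{theorem}

We prove this after fixing notation and establishing three lemmas.

\subsection{Degrees and symbols}

Order the unknowns and assign them weights as follows:
\[
 (y_1,\dots,y_7)=(p,t,\bar t,m,\bar m,f,\bar f),\qquad
 (w_1,\dots,w_7)=(0,1,1,2,2,2,2).
\]
Let $\cA$ be the polynomial ring over $K(\I)$ in the jet variables
$D^\alpha Y_j$, with $Y_1$ inverted. The variable $D^\alpha Y_j$ has
\emph{degree} $|\alpha|+w_j$, and coefficients have degree zero. The
\emph{length} of a monomial is the number of its factors of positive
degree. We regard the expressions \eqref{eq:system} as elements of
$\cA$ that vanish at $y$, and write
\[
 (E_1,\dots,E_7)=(E_p,E_t,\bar E_t,E_m,\bar E_m,E_f,\bar E_f).
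\]
Their degrees are $(d_1,\dots,d_7)=(2,2,2,3,3,3,3)$, and $E_0$ has
degree $4$.

Differentiating a coefficient does not raise the degree. The
homogeneous part of highest degree of each $E_a$ is therefore obtained
from \eqref{eq:G}--\eqref{eq:system} by dropping $c$, $\Lambda$ and
$\partial_0$ and treating $L$ as a constant. In particular, $\partial$
and $\bpd$ commute in this \emph{top part}.

Let $\cD$ be the ring of linear differential operators in
$D_1,D_2,D_3$ with coefficients in $\bF$. Its graded ring is
$S=\bF[\xi_1,\xi_2,\xi_3]$, and the symbols of $\partial$ and $\bpd$
are
\[
 \chi=\tfrac12(\xi_1-\I\xi_2)-L\xi_3,\qquad
 \bar\chi=\tfrac12(\xi_1+\I\xi_2)-\bar L\xi_3 .
\]
For a finitely generated $\cD$-module with a good filtration, the
\emph{characteristic variety} is the zero set in $(\Fa)^3$ of the
annihilator of the graded module. We use the following standard facts
\cite[Appendix~D]{HTT}. The variety is independent of the filtration
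and contains that of every submodule and quotient. It lies in $\{0\}$
if and only if the module is finite-dimensional over $\bF$. By
Gabber's theorem \cite{Gabber}, the radical of the annihilator is
closed under the Poisson bracket.

Let $\cN$ be the free $\cD$-module on generators $e_j$ of degree
$w_j$. The \emph{linearisation} of $P\in\cA$ is
\[
 \delta P=\sum_{j,\alpha}
  \frac{\partial P}{\partial(D^\alpha Y_j)}(y)\,D^\alpha e_j\in\cN .
\]
It satisfies $\delta(D_iP)=D_i\,\delta P$. If $P$ has degree $k$, the
symbol of $\delta P$ in degree $k$ comes from the monomials of degree
$k$ and length one. Labelling the generators by the unknowns, the
symbols of the linearised equations are
\begin{equation}\label{eq:symbols}
\begin{aligned}
 \ell_p&=2p^{-1}\chi\bar\chi\,e_p
   -\tfrac32(\chi e_{\bar t}+\bar\chi e_t)-p^{-4}(e_m+e_{\bar m}),\\
 \ell_t&=\chi e_t,\qquad \ell_m=p^{-4}\chi e_m,\qquad
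 \ell_f=p^{-1}\bar\chi e_f,\\
 \ell_0&=p^{-1}\chi^2\bar\chi^2e_p
   -\tfrac32\chi\bar\chi(\chi e_{\bar t}+\bar\chi e_t),
\end{aligned}
\end{equation}
together with the conjugates of $\ell_t,\ell_m,\ell_f$. The matrix of
$\ell_1,\dots,\ell_7$ is triangular, and its determinant is a nonzero
multiple of $(\chi\bar\chi)^4$.

The symbol $\ell_0$ is a combination of the others. Accordingly, set
\begin{equation}\label{eq:Estar}
 E_*=E_0-\tfrac12\partial\bpd E_p
   +\tfrac34\big(\bpd^2E_t+\partial^2\bar E_t\big)
   -\tfrac12\big(\bpd E_m+\partial\bar E_m\big).
\end{equation}
By \eqref{eq:symbols}, the degree-four part of $E_*$ has no monomials
of length one. So $\delta E_*$ has degree at most $3$. We denote by
$q$ the sum of the monomials of degree four and length two in $E_*$.

\subsection{The Hermitian form}

Let $\xi\in(\Fa)^3$ satisfy $\chi(\xi)=1$ and $\bar\chi(\xi)=0$. By
\eqref{eq:symbols}, the vectors annihilated by
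$\ell_1(\xi),\dots,\ell_7(\xi)$ are
\begin{equation}\label{eq:v}
 v=\big(p\gamma,\ 0,\ a,\ 0,\ -\tfrac32p^4a,\ p\varphi,\ 0\big),
 \qquad\gamma,a,\varphi\in\Fa .
\end{equation}
The conjugate vector, in which conjugate unknowns are interchanged, is
\[
 \bar v=\big(p\bar\gamma,\ \bar a,\ 0,\ -\tfrac32p^4\bar a,\ 0,\ 0,\
 p\bar\varphi\big).
\]
For a jet variable $Y=D^\alpha Y_j$, put $\pi(Y)=\xi^\alpha v_j$ and
$\bar\pi(Y)=\bar\xi^\alpha\bar v_j$. For a sum $P$ of monomials of
length two, define a polynomial in two indeterminates $\kappa,\kappa'$
by
\[
 \langle P\rangle=\sum_{Y,Y'}
   \frac{\partial^2P}{\partial Y\,\partial Y'}(y)\,
   \kappa^{\deg Y}\kappa'^{\,\deg Y'}\,\pi(Y)\,\bar\pi(Y'),
\]
where $Y,Y'$ run over the variables of positive degree.

\begin{lemma}\label{lem:form}
We have
\[
 \langle q\rangle=-\kappa^2\kappa'^2
   \big(\gamma\bar\gamma+\tfrac{15}{4}a\bar a+\varphi\bar\varphi\big).
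\]
\end{lemma}

\begin{proof}
Introduce formal exponentials $\varepsilon,\bar\varepsilon$ with
$D_i\varepsilon=\kappa\xi_i\varepsilon$ and
$D_i\bar\varepsilon=\kappa'\bar\xi_i\bar\varepsilon$, treating all
elements of $\Fa$ as constants. Then
$\partial\varepsilon=\kappa\varepsilon$,
$\bpd\bar\varepsilon=\kappa'\bar\varepsilon$ and
$\bpd\varepsilon=\partial\bar\varepsilon=0$. Put
\[
 \sg=\gamma\varepsilon,\qquad\sa=\kappa a\varepsilon,\qquad
 \sff=\kappa^2\varphi\varepsilon,
\]
and define $\bar\sg,\bar\sa,\bar\sff$ in the same way from
$\kappa',\bar\varepsilon$ and the conjugate amplitudes. A prime on one
of these functions denotes $\partial$ if it is unbarred and $\bpd$ if
it is barred. In the top part of $E_*$, substitute for
$(Y_1,\dots,Y_7)$ the functions
\[
 \big(p(1+\sg+\bar\sg),\ \bar\sa,\ \sa,\ -\tfrac32p^4\bar\sa',\
  -\tfrac32p^4\sa',\ p\sff,\ p\bar\sff\big).
\]
This top part has no monomials of length one, so the coefficient of
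$\varepsilon\bar\varepsilon$ in the result is $\langle q\rangle$. We
call the terms in $\varepsilon\bar\varepsilon$ \emph{mixed}. The
constant $p$ cancels from $E_p,E_t,E_m,E_0$, so we may take $p=1$.

The top parts of $E_t$, $E_m$ and their conjugates have no mixed
terms. The mixed part of $E_p$ is
\[
 -\tfrac32\sa\bar\sa-6(\sa'\bar\sg+\bar\sa'\sg).
\]
Thus $-\frac12\partial\bpd E_p$ contributes
\begin{equation}\label{eq:mixed-p}
 \tfrac34\sa'\bar\sa'+3(\sa''\bar\sg'+\bar\sa''\sg').
\end{equation}

For $E_0$, we use the top parts
\begin{align*}
 p^{-1}\nabla^2p&=p^{-1}\bpd^2p-3\bar t\,p^{-1}\bpd p
     -\tfrac32\bpd\bar t+\tfrac94\bar t^2,\\
 G&=(\partial+2t)(p^{-1}\nabla^2p)-\tfrac32\bpd^2t .
\end{align*}
After the substitution, the linear and mixed parts are as follows:
\[
\begin{array}{c|c|l}
 &\text{linear}&\text{mixed}\\ \hline
 p^{-1}\nabla^2p&\bar\sg''&-\sg\bar\sg''-3\sa\bar\sg'\\[2pt]
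 G&-\tfrac32\bar\sa''&-\sg'\bar\sg''-3\sa'\bar\sg'\\[2pt]
 p^2G&-\tfrac32\bar\sa''&-\sg'\bar\sg''-3\sa'\bar\sg'-3\sg\bar\sa''\\[2pt]
 p^{-2}(\partial-t)(p^2G)&0&-\sg''\bar\sg''-3\sa''\bar\sg'-3\sg'\bar\sa''
\end{array}
\]
In the last line of \eqref{eq:system}, the only mixed term is
$3(\partial\bar t)m=-\frac92\sa'\bar\sa'$. The Maxwell field
contributes $-\sff\bar\sff$. Adding \eqref{eq:mixed-p}, the cross terms
cancel, and the mixed part of $E_*$ is
\[
 -\sg''\bar\sg''-\tfrac{15}{4}\sa'\bar\sa'-\sff\bar\sff .\qedhere
\]
\end{proof}

\subsection{Proof of the finiteness theorem}

The next lemma combines the equations so that all linear terms cancel,
including those of lower order.

\begin{lemma}\label{lem:syzygy}
There are an integer $N\ge0$ and operators $\cC,\cC_1,\dots,\cC_7\in\cD$
such that $\cC$ has principal symbol $(\chi\bar\chi)^N$ and
\[
 \cC\,\delta E_*=\sum_{a=1}^7\cC_a\,\delta E_a,\qquad
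 \ord\cC_a+d_a\le2N+3 .
\]
\end{lemma}

\begin{proof}
Let $\cN'\subset\cN$ be generated by $\delta E_1,\dots,\delta E_7$. By
Cramer's rule, $(\chi\bar\chi)^4$ annihilates $\gr(\cN/\cN')$. The
submodule of $\cN/\cN'$ generated by $\delta E_*$ therefore has
characteristic variety in $\{\chi\bar\chi=0\}$. This submodule is
$\cD/\mathfrak a$, where
$\mathfrak a=\{\cC:\cC\,\delta E_*\in\cN'\}$. By the Nullstellensatz,
some power $(\chi\bar\chi)^N$ is the principal symbol of an element
$\cC\in\mathfrak a$. This gives the identity.

The symbols $\ell_1,\dots,\ell_7$ are linearly independent over $S$.
Hence the right-hand side has degree exactly
$\max_a(\ord\cC_a+d_a)$. The left-hand side has degree at most $2N+3$.
\end{proof}

Let $\Omega$ be the space of K\"ahler differentials of $\bF$ over
$K(\I)$. Its dimension is the transcendence degree of $F$ over $K$. It
is a $\cD$-module, with
$D_i(g_1\,\dd g_2)=(D_ig_1)\,\dd g_2+g_1\,\dd(D_ig_2)$ \cite{Johnson}.
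The map $e_j\mapsto\dd y_j$ makes $\Omega$ a quotient of $\cN/\cN'$.
The induced good filtration has $\Omega_n$ spanned by the differentials
$\dd(D^\alpha y_j)$ with $|\alpha|+w_j\le n$. Strict pseudoconvexity
enters the next lemma through the bracket $[\partial,\bpd]$.

\begin{lemma}\label{lem:characteristic}
Suppose that $\Omega$ is infinite-dimensional. Then there are $\xi$ as
in Lemma~\ref{lem:form} and a nonzero vector $v$ of the form
\eqref{eq:v} with the following property. For every $n\ge2$, there is
a derivation $\tau\colon\bF\to\Fa$ over $K(\I)$ such that
\begin{equation}\label{eq:tau}
 \tau(D^\alpha y_j)=
 \begin{cases}
  0,&|\alpha|+w_j<n,\\
  \xi^\alpha v_j,&|\alpha|+w_j=n .
 \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The characteristic variety $V$ of $\Omega$ is a cone in
$\{\chi\bar\chi=0\}$ and is not contained in $\{0\}$. Suppose that
$\chi$ and $\bar\chi$ both vanish on $V$. By Gabber's theorem, so does
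their Poisson bracket, which is the symbol $-\I\sigma\xi_3$ of
$[\partial,\bpd]$. Since $\sigma\ne0$, the three linear forms are
independent, a contradiction.

So exactly one of $\chi,\bar\chi$ is nonzero at some $\xi\in V$. The
variety $V$ is invariant under conjugation and scaling, and we may
assume that $\chi(\xi)=1$ and $\bar\chi(\xi)=0$. Regard $\Fa$ as an
$S$-module by evaluation at $\xi$. By Nakayama's lemma, there is a
nonzero $S$-linear map $\gr\Omega\to\Fa$. Let $v_j$ be its value on the
class of $\dd y_j$. Then $v\ne0$ and $\ell_a(\xi)v=0$ for
$1\le a\le7$, so $v$ has the form \eqref{eq:v}. Extend the composite
$\Omega_n\to\gr_n\Omega\to\Fa$ to an $\bF$-linear map on $\Omega$. The
corresponding derivation satisfies \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
Suppose that $\Omega$ is infinite-dimensional. Take $N$ and the
operators from Lemma~\ref{lem:syzygy}, and put $n=N+2$. Take $\tau$
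from Lemma~\ref{lem:characteristic} for this $n$, and let $\bar\tau$ be
the conjugate derivation. It satisfies \eqref{eq:tau} with $\bar\xi$
and $\bar v$. Both derivations extend uniquely to $\Fa$.

If $\cC=\sum c_\alpha D^\alpha$ and $P\in\cA$, write $\cC P$ for
$\sum c_\alpha\,D^\alpha P$, a polynomial in the jet variables with
coefficients in $\bF$. Set
\[
 \Theta=\cC E_*-\sum_{a=1}^7\cC_aE_a .
\]
By Lemma~\ref{lem:syzygy}, all first partial derivatives of $\Theta$
with respect to the jet variables vanish at $y$.

Moreover, $\Theta$ is an $\bF$-linear combination of elements
$P\in\cA$ with $P(y)=0$. For each of them, applying $\tau\bar\tau$ to
the equation $P(y)=0$ gives
\[
 \sum_{Y,Y'}\frac{\partial^2P}{\partial Y\,\partial Y'}(y)\,
   \tau(Y)\bar\tau(Y')
 +\sum_Y\frac{\partial P}{\partial Y}(y)\,\tau\bar\tau(Y)=0 .
\]
Here $\tau(Y)$ means $\tau$ applied to the value of $Y$ at $y$. When we
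form the linear combination $\Theta$, the second sums cancel. Hence
\begin{equation}\label{eq:hessian}
 \sum_{Y,Y'}\frac{\partial^2\Theta}{\partial Y\,\partial Y'}(y)\,
   \tau(Y)\bar\tau(Y')=0 .
\end{equation}

We now evaluate this sum. Only variables of degree at least $n$
contribute, and $\Theta$ has degree at most $2n$. So only monomials of
length two, with both factors of degree exactly $n$, contribute. Let
$\Theta_2$ be the part of $\Theta$ of degree $2n$ and length two. By
\eqref{eq:tau}, the left-hand side of \eqref{eq:hessian} is the
coefficient of $\kappa^n\kappa'^n$ in $\langle\Theta_2\rangle$.

The terms $\cC_aE_a$, and the terms of $\cC E_*$ coming from the
lower-order part of $\cC$, have degree at most $2n-1$. Differentiation
does not decrease length, and the degree-four part of $E_*$ has no
monomials of length one. Thus $\Theta_2$ is obtained by applying the
principal part of $\cC$ to $q$, with every derivative falling on one of
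the two factors of positive degree. Each $D_i$ then multiplies
$\langle q\rangle$ by $\kappa\xi_i+\kappa'\bar\xi_i$. At the covector
$\kappa\xi+\kappa'\bar\xi$ we have $\chi=\kappa$ and
$\bar\chi=\kappa'$. Lemma~\ref{lem:form} now gives
\[
 \langle\Theta_2\rangle=(\kappa\kappa')^N\langle q\rangle
 =-(\kappa\kappa')^n
  \big(\gamma\bar\gamma+\tfrac{15}{4}a\bar a+\varphi\bar\varphi\big).
\]
By \eqref{eq:hessian}, the last bracket vanishes. It is a sum of
squares in the real closed field $R$, so $\gamma=a=\varphi=0$. This
contradicts $v\ne0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\subsection{A finite stratification}

We now let the CR structure vary as well. Let $\cR$ be the ring of
differential polynomials over $\bQ$ in $p$, $\Lambda$ and the real and
imaginary parts of $L,t,m,f$, with $p$ and $\sigma$ inverted. Let
$\cB\subset\cR$ be the subring generated by $\sigma^{-1}$ and the jets
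of $\Re L,\Im L$. Let $\cI\subset\cR$ be the differential ideal
generated by the $D_j\Lambda$ and the real and imaginary parts of
\eqref{eq:system}. For Einstein lifts, we add $\Re f$ and $\Im f$ to
the generators. The arguments are the same in both cases.

An ideal is \emph{real} if it contains each $P_j$ whenever it contains
$\sum P_j^2$. We call a real prime differential ideal $\fp\supset\cI$
\emph{admissible}. For such an ideal, put $\fq=\fp\cap\cB$ and
$B=\cB/\fq$. In this section, $F$ and $K$ denote the fraction fields of
$\cR/\fp$ and $B$. The field $F$ is formally real. By
Theorem~\ref{thm:algebraic}, its transcendence degree $e(\fp)$ over
$K(\Lambda)$, and hence over $K$, is finite. From now on $e=e(\fp)$
denotes the transcendence degree over $K$.

\begin{lemma}\label{lem:presentation}
Let $\fp$ be admissible. There are $\eta_0,\dots,\eta_e\in\cR/\fp$,
polynomials $P,T\in B[Z_0,\dots,Z_e]$, and an element
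$s_\fp\in\cR\setminus\fp$ representing $T(\eta)$, such that
$Z_j\mapsto\eta_j$ induces an isomorphism
\begin{equation}\label{eq:presentation}
 B[Z][T^{-1}]/(P)\cong(\cR/\fp)[s_\fp^{-1}].
\end{equation}
The polynomial $T$ is divisible by $\partial P/\partial Z_0$ and by the
leading coefficient of $P$ in $Z_0$.
\end{lemma}

\begin{proof}
Let $F_k$ be generated over $K$ by the derivatives of $y$ of order at
most $k$. Choose $k$ so that $F$ is algebraic over $F_k$.
Differentiating the minimal polynomial over $F_k$ of a derivative of
order $k+1$ shows that its derivatives lie in $F_{k+1}$. Thus
$F=F_{k+1}$ is finitely generated over $K$.

Choose a transcendence basis $\eta_1,\dots,\eta_e$ and a primitive
element $\eta_0$, all in $\cR/\fp$. Let $P$ be the minimal polynomial
of $\eta_0$, with denominators cleared. Choose $T$ with $T(\eta)\ne0$
and with the stated divisibility, so that $B[\eta][T(\eta)^{-1}]$
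contains $p^{-1}$, the components of $y$ and all $D_i\eta_j$. This ring
is stable under the $D_i$, so it equals $(\cR/\fp)[s_\fp^{-1}]$.
Division by $P$ shows that $P$ generates all relations.
\end{proof}

We fix these data for each admissible ideal.

\begin{lemma}\label{lem:strata}
There are finitely many admissible ideals $\fp_1,\dots,\fp_\nu$ such
that every admissible ideal $\fp$ satisfies
\begin{equation}\label{eq:stratum}
 \fp_i\subset\fp,\qquad s_{\fp_i}\notin\fp
\end{equation}
for some $i$. In particular, $e(\fp)\le\max_ie(\fp_i)$.
\end{lemma}

\begin{proof}
By the Ritt--Raudenbush theorem \cite[Chapter~III]{Kolchin}, radical
differential ideals of $\cR$ satisfy the ascending chain condition, and
each is a finite intersection of prime differential ideals. Suppose
that the lemma fails. Choose a radical differential ideal
$\mathfrak j\supset\cI$ that is maximal among those for which the
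admissible ideals containing $\mathfrak j$ cannot be covered by
finitely many conditions \eqref{eq:stratum}. By maximality,
$\mathfrak j$ is the intersection of these admissible ideals, so it is
real.

Each of the finitely many minimal primes $\fp'$ of $\mathfrak j$ is
then real. Indeed, choose $g_0\notin\fp'$ in all the other minimal
primes. If $\sum P_j^2\in\fp'$, then $\sum(g_0P_j)^2\in\mathfrak j$, so
$P_j\in\fp'$. An admissible ideal containing $\mathfrak j$ contains
some $\fp'$. Either it avoids $s_{\fp'}$, or it contains the radical
differential ideal generated by $\fp'$ and $s_{\fp'}$. The latter is
strictly larger than $\mathfrak j$, so the admissible ideals containing
it have a finite cover. This is a contradiction.

If \eqref{eq:stratum} holds, the fraction field of $\cR/\fp$ is
generated over that of $\cB/(\fp\cap\cB)$ by the images of the
$e(\fp_i)+1$ elements $\eta_j$. These satisfy the nontrivial relation
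$P=0$, which gives the bound.
\end{proof}

Let $d$ be the largest of the numbers $e(\fp_i)$ in the Einstein and
Einstein--Maxwell cases.

\subsection{Finite-dimensionality and the existence criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If there is no lift near $x_0$, there is nothing to prove. Otherwise,
Theorem~\ref{thm:published} provides a CR chart centred at $x_0$. Let
$y$ be a smooth solution of \eqref{eq:E} near $x_0$. Taylor expansion
defines a differential homomorphism $\cR\to\bR[[x]]$, whose kernel is
admissible. We may thus regard $K\subset F$ as subfields of the
fraction field $\mathcal Q$ of $\bR[[x]]$. By Lemma~\ref{lem:strata},
the transcendence degree of $F$ over $K$ is at most $d$.

Let $k_0\subset\bR$ be the countable field generated by the Taylor
coefficients of $\Re L$ and $\Im L$. It does not depend on $y$. We
claim that the Taylor coefficients of $y$ generate a field of
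transcendence degree at most $d$ over $k_0$.

Suppose that $d+1$ of them are algebraically independent. Choose
derivations $\delta_0,\dots,\delta_d$ of $\bR$ over $k_0$ dual to these
coefficients. Acting on coefficients, they define derivations of
$\mathcal Q$ that commute with the $D_i$ and vanish on $K$. The
derivations $F\to\mathcal Q$ over $K$ form a space of dimension at most
$d$ over $\mathcal Q$. So there is a nontrivial relation
$\sum g_j\delta_j=0$ on $F$, with $g_j\in\mathcal Q$. Take one with the
fewest nonzero terms and with one $g_j$ equal to $1$. Since $F$ is
stable under $D_i$, differentiation gives the shorter relation
$\sum(D_ig_j)\delta_j=0$. Hence all $D_ig_j$ vanish, and $g_j\in\bR$.
Applying the relation to $y$ and reading off the chosen Taylor
coefficients gives $g_j=0$ for every $j$. This contradiction proves the
claim.

The $k$-jet of $y$ therefore lies in an algebraic set of dimension at
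most $d$ defined over $k_0$. There are only countably many such sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix one of the ideals $\fp=\fp_i$, with the data of
Lemma~\ref{lem:presentation}, and let $A$ be the ring
\eqref{eq:presentation}. Let $U_i\subset U$ be the interior of the set
on which all elements of $\fq$ vanish at the jets of $L$. Evaluation is
a differential homomorphism $B\to C^\infty(U_i)$. Define
\[
 W_i=\{(x,Z)\in U_i\times\bR^{e+1}:P=0,\ T\ne0,\ p>0\},
\]
where $p\in A$ is regarded as a function of $(x,Z)$. Since
$\partial P/\partial Z_0\ne0$, this is a manifold of dimension $e+3$,
or is empty, and its projection to $U$ is a submersion. Evaluation
gives a homomorphism $\iota\colon A\to C^\infty(W_i)$. Put
$y_i=\iota(y)$ and
\[
 X_j=\frac{\partial}{\partial x_j}
   +\sum_{l=0}^e\iota(D_j\eta_l)\frac{\partial}{\partial Z_l},
 \qquad j=1,2,3.
\]
By the chain rule, $X_jP=\iota\big(D_j(P(\eta))\big)=0$ on $W_i$. So
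the $X_j$ are tangent to $W_i$, and $X_j\circ\iota=\iota\circ D_j$.
Their commutators annihilate the coordinates $x$ and $Z$ and therefore
vanish. By the Frobenius theorem, they define a foliation by local
sections. On a local leaf, the derivatives of $y_i$ are the functions
$\iota(D^\alpha y)$. Hence $y_i$ is annihilated by $\fp\supset\cI$ and
defines a lift.

Conversely, let $y$ be a smooth solution on an open set $U'$. At each
point, its Taylor series has an admissible kernel. By
Lemma~\ref{lem:strata}, $U'$ is covered by the countably many locally
closed sets on which some $\fp_i$ vanishes and some
$D^\alpha s_{\fp_i}$ does not. By Baire's theorem, every nonempty open
subset of $U'$ contains a smaller one on which some $\fp_i$ vanishes
and $s_{\fp_i}\ne0$. There, evaluation defines a differential
homomorphism on $A$, and the section $Z=\eta(x)$ is a local leaf of
$W_i$ on which $y_i=y$. This proves (2).

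By the Ritt--Raudenbush theorem, $\fq_i=\fp_i\cap\cB$ is the radical of
the differential ideal generated by a finite set. Choose
representatives in $\cB$ for the coefficients of $P$, $T$ and the
expressions for $p,\Lambda\in A$. Take $k$ so large that all these
finitely many elements, for all $i$, involve only $j^kL$. Let
$\Sigma_i\subset J^k\times\bR$ consist of the pairs $(j^kL,\Lambda)$
with $\sigma\ne0$ at which the generators of $\fq_i$ vanish, and for
which some real $Z$ satisfies $P=0$, $T\ne0$, $p>0$ and gives the
prescribed value of $\Lambda$. By the Tarski--Seidenberg theorem
\cite{BCR}, $\Sigma_i$ is semialgebraic over $\bQ$. Put
$\Sigma=\bigcup_i\Sigma_i$.

If a lift with constant $\Lambda$ exists, (2) shows that
$(j^kL,\Lambda)\in\Sigma$ on a nonempty open set. Conversely, suppose
that this inclusion holds on a nonempty open set. Semialgebraic sets
are finite unions of locally closed sets, so by Baire's theorem
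$(j^kL,\Lambda)$ lies in a single $\Sigma_i$ on a smaller open set.
That set is contained in $U_i$, and $W_i$ has a point above it with the
prescribed value of $\Lambda$. The leaf through this point is the
required lift. This proves (1).
\end{proof}

\subsection{Hypersurfaces without Einstein lifts}

\begin{proof}[Proof of Theorem~\ref{thm:nonexistence}]
The coordinates $x=(\Re z,\Im z,\Re w)$ form a CR chart with
\[
 L=\frac{-\I v_z}{1-\I v_u}.
\]
We now treat the defining function $v$ as an additional unknown of
weight $-2$. Consider the eight real equations given by $\Re E_0$,
$E_p$ and the real and imaginary parts of $E_t,E_m,E_f$. Each involves
only jet variables of degree at most $d_a$, where $d_0=4$ and the other
$d_a$ are as in Section~\ref{sec:algebra}.

A variation $\dot v$ gives
$\dot L=-\I\,\partial\dot v/(1-\I v_u)$. By \eqref{eq:chart}, the
principal symbols of the variations of $\log|\sigma|$ and $c$ are
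therefore
\[
 \varsigma=\frac{2\chi\bar\chi}{\sigma(1+v_u^2)}\,e_v
 \qquad\text{and}\qquad-\chi\varsigma .
\]
The unknown $v$ does not enter the symbols of $E_t,E_m,E_f$. It enters
that of $E_p$ through $\frac34(\partial\bar c+\bpd c)$, and that of
$E_0$ through $\partial^2\bpd\bar c$. Modulo the generators for
$t,\bar t,m,\bar m$, the symbols of $E_p$ and $\Re E_0$ are thus
\[
 \chi\bar\chi\big(2p^{-1}e_p-\tfrac32\varsigma\big),\qquad
 \chi^2\bar\chi^2\big(p^{-1}e_p-\varsigma\big).
\]
The $8\times8$ symbol matrix is block triangular, and
\begin{equation}\label{eq:determinant}
 \text{its determinant is a nonzero multiple of }(\chi\bar\chi)^7
\end{equation}
wherever $p\sigma(1+v_u^2)\ne0$.

(1) Consider the complexified space of all jet variables of degree at
most $30$, together with $\Lambda$, restricted to the open set where
$p\sigma(1+v_u^2)\ne0$. It contains the $32$-jet of $v$. Impose the
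derivatives $D^\alpha$ of the eight equations with $|\alpha|+d_a\le30$.
Modulo variables of lower degree, their differentials are the products
of the symbols with the monomials $\xi^\alpha$. By
\eqref{eq:determinant}, these products are linearly independent. The
equations therefore define a smooth variety, whose codimension is their
number,
\[
 \binom{29}{3}+3\binom{31}{3}+4\binom{30}{3}=33379 .
\]
The number of variables other than the jets of $v$ is
\[
 \binom{33}{3}+2\binom{32}{3}+4\binom{31}{3}+1=33357 .
\]
So the Zariski closure of the projection of this variety to the
$32$-jets of $v$ has codimension at least $22$. It is defined over
$\bQ$, and by Proposition~\ref{prop:system} it contains $j^{32}v(x)$
whenever there is a lift near $x$.

For Einstein lifts, we omit $f$ and $E_f$ and stop at degree $25$. The
two numbers become
\[
 \binom{24}{3}+3\binom{26}{3}+2\binom{25}{3}=14424,\qquad
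 \binom{28}{3}+2\binom{27}{3}+2\binom{26}{3}+1=14327,
\]
with difference $97$.

For fixed $x$, the map $v\mapsto j^{32}v(x)$ is linear and surjective
on polynomials of degree at most $k$. The point $x$ has three
coordinates. The polynomials whose jet meets the algebraic set at some
point therefore lie in an algebraic set of codimension at least
$22-3>0$. The Einstein case is the same.

(2) Suppose that the tube has a lift near $x_0$, and pass to Taylor
series at $x_0$. Let $\bF$ be the field generated over $\bC$ by all
derivatives of the series $v,y_1,\dots,y_7$. Its module $\Omega$ of
K\"ahler differentials over $\bC$ is a quotient of the $\cD$-module
defined by the eight linearised equations. By \eqref{eq:determinant},
its characteristic variety lies in $\{\chi\bar\chi=0\}$.

If $v=v(x_1)$ satisfies no algebraic differential equation, then the
elements $D_1^j\dd v$ of $\Omega$ are linearly independent, while
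$D_2\dd v=D_3\dd v=0$. The submodule $\cD\,\dd v$ is then
$\cD/(\cD D_2+\cD D_3)$. Its characteristic variety is the line
$\xi_2=\xi_3=0$, on which $\chi\bar\chi=\frac14\xi_1^2$. This is a
contradiction.

Finally, a tube has $\sigma=\frac12v''$, and $\Gamma''>0$ on
$(0,\infty)$. By H\"older's theorem \cite{Holder}, $\Gamma$ satisfies
no algebraic differential equation.
\end{proof}

\begin{remark}\label{rem:sharp}
The hypotheses of Theorem~\ref{thm:main} cannot be dropped. All
Robinson--Trautman metrics are lifts of the Levi-flat structure, and
the vacuum ones depend on an arbitrary function of two variables
\cite{SKMHH}.

For the role of the source term, take the Heisenberg structure
$L=-\frac{\I}{2}\bar z$, for which $c=0$. Let $\Lambda=t=m=0$ and
$p=\psi(z)+\overline{\psi(z)}$, where $\psi$ is any holomorphic
function with positive real part. Equations \eqref{eq:p0} and
\eqref{eq:m0} hold, and \eqref{eq:Phi} gives
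\[
 \Phi=-8\cP^{-2}|\psi''|^2 .
\]
The form $\psi''\lambda\wedge\mu$ is closed. So the quasi--Einstein
lifts of this structure form an infinite-dimensional family, and so do
its lifts with a Maxwell field of negative energy.

Nor can finite-dimensionality be improved to uniqueness. On the same
structure, $t=f=0$ and any constants $p>0$ and $m$ with
$\Re m=-\frac13\Lambda p^6$ solve \eqref{eq:E}.
\end{remark}

\end{document}
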